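# Free planes in lattice sphere packings: the order is $n/\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henk proved that every lattice sphere packing in $\mathbb R^n$, $n$ large, is avoided by an affine plane of dimension $n/\log_2 n$. The best known upper bound for the guaranteed dimension was linear in $n$. We show that the true order is $n/\log n$: there are lattice packings with no free plane of dimension above $(2+o(1))n/\log_2 n$. The constant $2$ cannot be lowered unless the Minkowski–Hlawka bound can be improved exponentially. We also extend Henk's theorem to all convex bodies, with the optimal dependence on the density.

## 1. Introduction

An affine subspace is a *free plane* of a packing if it meets the interior of no member of the packing. Let $f(n)$ be the largest $k$ such that every lattice packing of equal balls in $\mathbb R^n$ has a free plane of dimension $k$.

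### Previous results

Heppes [6] and Horváth–Ryškov [7] proved $f(n)\ge1$ for $n\ge3$. Henk, Ziegler and Zong [5] proved $4\le f(n)\le cn$ for large $n$, with an absolute constant $c<1$; see also the survey [23]. Henk [4] raised the lower bound, giving
$$\frac{n}{\log_2 n}\le f(n)\le cn\qquad(n\text{ large}).$$
To my knowledge these are the best bounds stated in the literature. In particular, it was open whether $f(n)=o(n)$.

Write the density of the densest lattice ball packing in $\mathbb R^n$ as $2^{-\alpha_n n}$. The Minkowski–Hlawka theorem gives $\alpha_n\le1$. Kabatiansky and Levenshtein [8] proved $\alpha_n\ge0.599-o(1)$. The recent determination of the Cohn–Elkies exponent [12] gives $\alpha_n\ge\frac12\log_2(2\pi/e)-o(1)$.

### New results

**Theorem 1.** *As $n\to\infty$,*
$$(2\alpha_n-o(1))\frac{n}{\log_2 n}\ \le\ f(n)\ \le\ (2+o(1))\frac{n}{\log_2 n}.$$
*In particular, $f(n)=\Theta(n/\log n)$.*

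The constant on the left is at least $1.198$ by [8], and at least $\log_2(2\pi/e)=1.2088\ldots$ by [12]. If the Minkowski–Hlawka exponent is correct, that is, if $\alpha_n\to1$, then $f(n)\sim2n/\log_2n$.

The upper bound comes from an asymptotic formula for the covering minima of Kannan and Lovász [9],
$$\mu_{n-k}(\Lambda)=\sup\{\operatorname{dist}(H,\Lambda): H\subset\mathbb R^n\text{ an affine plane of dimension }k\}.$$
Let $\kappa_n$ be the volume of the unit ball, and put $r_n=\kappa_n^{-1/n}\sim\sqrt{n/(2\pi e)}$. A *random lattice* of a given determinant is one drawn from the $\mathrm{SL}_n(\mathbb R)$-invariant probability measure.

**Theorem 2.** *Let $1\le k=k(n)=O(n/\log n)$. With probability tending to $1$, a random lattice $\Lambda\subset\mathbb R^n$ of determinant $1$ satisfies*
$$\mu_{n-k}(\Lambda)=(1+o(1))\,r_n\,n^{-k/(2n)}.$$
*This is asymptotically the minimum of $\mu_{n-k}$ over all lattices of determinant $1$.*

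We also obtain the following sharp and general form of Henk's theorem.

**Theorem 3.** *Let $K\subset\mathbb R^n$ be any convex body, and let $\Lambda$ be a lattice with $\operatorname{vol}K/\det\Lambda\le2^{-\alpha n}$. Then $\Lambda+K$ is disjoint from an affine plane of dimension at least*
$$(2\alpha-o(1))\frac n{\log_2n}.$$
*The error term is uniform in $K$, in $\Lambda$, and for $\alpha$ in compact subsets of $(0,\infty)$. For every $\alpha>0$ the constant $2\alpha$ is best possible, already for balls.*

For balls, the lower bounds in these theorems are Henk's argument with the constants tracked. The new results are the upper bounds in Theorems 1 and 2, and both the generality and the sharpness in Theorem 3. I do not determine the limit of $f(n)\log_2n/n$ unconditionally. The remaining gap is the gap in our knowledge of $\alpha_n$.

### Method

For the upper bound we must control the covering radii of $e^{\Theta(n^2)}$ projections of one lattice at once. The main step, Proposition 6, is a large deviation bound for the covering radius at this scale. We build a random lattice from a sparse one by steps of prime index, a device used for coverings by Ordentlich, Regev and Weiss [13]. A large hole can survive only if many steps add an almost-period of a certain trigonometric polynomial. The polynomial Freiman–Ruzsa theorem shows that such almost-periods are very rare.

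## 2. Notation and quoted results

We write $B(r)$ for the closed ball of radius $r$ about $0$, and $\mathrm e(x)=e^{2\pi ix}$. For a lattice $M$ of rank $m\ge1$, let $\operatorname{rd}M=(\det M)^{1/m}$. The dual $M^*$, the minimum $\lambda_1(M)$ and the covering radius $\mu(M)$ are taken in the span of $M$. Sublattices are nonzero unless we say otherwise. Minkowski's theorem gives $\lambda_1(M)\le\sqrt m\operatorname{rd}M$.

A sublattice $N\subset M$ is *primitive* if $N=M\cap\operatorname{span}N$. In that case $M/N$ denotes the projection of $M$ onto $N^\perp$. We use the standard facts $\det(M/N)=\det M/\det N$, $(M/N)^*=M^*\cap N^\perp$, and
$$\mu(M^*)^2\le\mu(N^*)^2+\mu\big((M/N)^*\big)^2.\tag{1}$$

**(A) Stable lattices.** A lattice is *stable* if it has determinant $1$ and all its sublattices have determinant at least $1$. The dual of a stable lattice is stable. There is an absolute constant $C$ such that every stable lattice of rank $m$ has covering radius at most $C\sqrt m$. Regev and Stephens-Davidowitz [15, Section 6] deduced this from the slicing conjecture, which Klartag and Lehec [10] have since proved.

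**(B) Sets of large additive energy.** For each prime $p$ there is a constant $C_p$ with the following property. Suppose that $T\ge2$, and that a nonempty $A\subset\mathbb F_p^m$ has at least $|A|^3/T$ quadruples with $a_1-a_2=a_3-a_4$. Then there is a subgroup $U$ with $|U|\le|A|$, one of whose cosets contains at least $T^{-C_p}|A|$ elements of $A$. This is the Balog–Szemerédi–Gowers theorem [21, Section 2.5] followed by the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [3].

**(C) Mean values** (Siegel [20], Rogers [16]; see also Thunder [22]). Let $\Lambda\subset\mathbb R^n$ be a random lattice of determinant $1$, and let $1\le m<n$. Let $\Phi\ge0$ be a Borel function of the isometry class of a lattice of rank $m$. Then
$$\mathbb E\sum_{\substack{M\subset\Lambda\text{ primitive}\\ \operatorname{rank}M=m}}\Phi(M)=c_{n,m}\int_0^\infty\mathbb E\,\Phi(M^{(h)})\;nh^{n-1}\,dh,\tag{2}$$
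where $M^{(h)}\subset\mathbb R^m$ is a random lattice of determinant $h$, and
$$c_{n,m}=\frac1n\binom nm\frac{\zeta(2)\cdots\zeta(m)}{\zeta(n-m+1)\cdots\zeta(n)}\prod_{j=1}^m\frac{\kappa_{n-m+j}}{\kappa_j}.$$

To obtain this form, recall that primitive $m$-tuples in $\Lambda$ have mean density $1/(\zeta(n-m+1)\cdots\zeta(n))$ in $\mathbb R^{n\times m}$. For functions of the Gram matrix, Lebesgue measure on $\mathbb R^{n\times m}$ may be replaced by $\binom nm\prod_j(\kappa_{n-m+j}/\kappa_j)\,|\det X|^{n-m}dX$ on $\mathbb R^{m\times m}$. Now integrate modulo $\mathrm{GL}_m(\mathbb Z)$. The part of this quotient with $|\det X|\le h$ has Lebesgue measure $h^m\zeta(2)\cdots\zeta(m)/m$.

The product of the $\kappa$'s is symmetric under $m\leftrightarrow n-m$. For $m\le n/2$ each factor is at most $\kappa_{n-m}\le(4\pi e/n)^{(n-m)/2}$. Hence, for an absolute constant $C_1\ge1$ and all $m$,
$$c_{n,m}\le(C_1/\sqrt n)^{m(n-m)}.\tag{3}$$

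## 3. The lower bounds

Let $L$ have rank $d$, with $2\le d\le n$, and let $v$ be a shortest nonzero vector of $L$. Minkowski's theorem gives $\operatorname{rd}(L/\mathbb Zv)\ge n^{-1/(2(d-1))}\operatorname{rd}L$. Iterating $k<n$ times, we find in every lattice $\Lambda$ of rank $n$ a primitive sublattice $N$ of rank $k$ with
$$\det(\Lambda/N)\ge n^{-k/2}(\det\Lambda)^{1-k/n}.\tag{4}$$
If $\det\Lambda=1$ and $k=O(n/\log n)$, comparing volumes gives
$$\mu_{n-k}(\Lambda)\ge\mu(\Lambda/N)\ge r_{n-k}\,n^{-k/(2(n-k))}=(1-o(1))\,r_n\,n^{-k/(2n)}.\tag{5}$$

**Proof of the existence statement in Theorem 3.** In this proof $C$ denotes various absolute constants.

By averaging over translations, we may assume that $K_0=K\cap(-K)$ has volume at least $2^{-n}\operatorname{vol}K$. Let $Z$ be a standard Gaussian vector. By the $\ell$-position theorem of Figiel, Tomczak-Jaegermann and Pisier [14, Chapters 2–3], we may apply a linear map to $K$ and $\Lambda$ so that
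$$\operatorname{vol}K=1,\qquad \mathbb E\|Z\|_{K_0}\cdot\mathbb E\|Z\|_{K_0^\circ}\le Cn\log n .$$
Urysohn's inequality gives $\mathbb E\|Z\|_{K_0^\circ}\ge n/C$. Hence $\mathbb E\|Z\|_{K_0}\le C\log n$.

Let $W$ be any linear subspace of dimension $k$, and let $P_W$ be the orthogonal projection onto it. Jensen's inequality gives $\mathbb E\|P_WZ\|_{K_0}\le C\log n$. The Gaussian density is at most $1$, so Markov's inequality gives $\operatorname{vol}_k(K\cap W)\ge(C\log n)^{-k}$. The Rogers–Shephard inequality [17] states that
$$\operatorname{vol}_k(K\cap W)\operatorname{vol}_{n-k}(P_{W^\perp}K)\le\binom nk\operatorname{vol}K.$$
Taking $W=\operatorname{span}N$ with $N$ as in (4), we obtain
$$\frac{\operatorname{vol}_{n-k}(P_{W^\perp}K)}{\det(\Lambda/N)}\le 2^{-\alpha(n-k)}\binom nk\big(C\sqrt n\log n\big)^k .$$
For small fixed $\varepsilon>0$ and $k=\lceil(2\alpha-\varepsilon)n/\log_2n\rceil$, the right side is $2^{-\varepsilon n/2+o(n)}<1$. So some $x\in W^\perp$ lies outside $P_{W^\perp}(\Lambda+K)$. The plane $x+W$ is then disjoint from $\Lambda+K$. ∎

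## 4. Two lemmas

The first lemma is a reverse Minkowski inequality that follows from (A) by standard arguments.

**Lemma 4.** *There is an absolute constant $C_0\ge2$ with the following property. Let $M\subset\mathbb R^m$ be a lattice of rank $m$, all of whose sublattices have $\operatorname{rd}\ge d$. Then $\mu(M^*)\le C_0\sqrt m/d$. Moreover, for all $z\in\mathbb R^m$ and $T>0$,*
$$|(M+z)\cap B(T\sqrt m)|\le\min\Big\{e^{C_0Tm/d},\ \big(C_0(1+T/d)\big)^m\Big\}.$$

*Proof.* Let $N\subset M$ minimize $\operatorname{rd}N$. Then $N$ is primitive, and it is a stable lattice dilated by a factor of at least $d$. All sublattices of $M/N$ again have $\operatorname{rd}\ge d$. Induction on the rank, using (A) and (1), gives $\mu:=\mu(M^*)\le C\sqrt m/d$.

For $s>0$ put $\vartheta(x)=\sum_{y\in M^*}e^{-\pi s^2|x+y|^2}$. Pairing $y$ with $-y$ gives $\vartheta(x)\ge e^{-\pi s^2|x|^2}\vartheta(0)$. Integrating over the Voronoi cell of $M^*$ gives $s^m\det(M^*)\vartheta(0)\le e^{\pi s^2\mu^2}$. By Poisson summation,
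$$\sum_{\xi\in M+z}e^{-\pi|\xi|^2/s^2}\le s^m\det(M^*)\,\vartheta(0)\le e^{\pi s^2\mu^2}.$$
Taking $s^2=r/\mu$, we get $|(M+z)\cap B(r)|\le e^{2\pi r\mu}$. This is the first counting bound. The second follows from it by covering $B(T\sqrt m)$ with at most $(1+2T/d)^m$ balls of radius $d\sqrt m$. ∎

The second lemma is a version of the "approximate duality" argument of Ben-Sasson, Lovett and Ron-Zewi [1, 2]. For a probability measure $\sigma$ on $\mathbb F_p^m$, put $\hat\sigma(v)=\sum_\xi\sigma(\xi)\,\mathrm e(\xi\cdot v/p)$.

**Lemma 5.** *Fix a prime $p$ and $\eta,\gamma\in(0,1)$, and let $m$ be sufficiently large. Let $\sigma$ be a probability measure on $\mathbb F_p^m$, and let $A=\{v:|\hat\sigma(v)|\ge\eta\}$. Then some subgroup of index at least $e^{-\gamma m}|A|$ has a coset of $\sigma$-measure at least $e^{-\gamma m}$.*

*Proof.* Put $\eta_0=\eta$, $\eta_{i+1}=\eta_i^2/2$ and $A_i=\{v:|\hat\sigma(v)|\ge\eta_i\}$. These sets increase with $i$ and contain $0$. Choose $c_v$ with $|c_v|=1$ and $c_v\hat\sigma(v)=|\hat\sigma(v)|$. By Cauchy–Schwarz,
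$$\eta_i^2|A_i|^2\le\sum_\xi\sigma(\xi)\Big|\sum_{v\in A_i}c_v\,\mathrm e(\xi\cdot v/p)\Big|^2\le\sum_{v,v'\in A_i}|\hat\sigma(v-v')|.$$
So at least $\eta_{i+1}|A_i|^2$ pairs from $A_i$ have their difference in $A_{i+1}$.

Fix an integer $J\ge2C_p\log p/\gamma$. For some $i<J$ we have $|A_{i+1}|\le p^{m/J}|A_i|$. By Cauchy–Schwarz again, $A_i$ has at least $|A_i|^3/T$ additive quadruples, where $T=\eta_J^{-2}p^{m/J}$.

Apply (B) to $A_i$, and let $v_0+U$ be the resulting coset. The subgroup $U^\perp$ has index $|U|\ge T^{-C_p}|A|$. With $H$ ranging over the cosets of $U^\perp$,
$$\eta_J^2T^{-C_p}\le\frac1{|U|}\sum_{v\in v_0+U}|\hat\sigma(v)|^2=\sum_H\Big|\sum_{\xi\in H}\sigma(\xi)\,\mathrm e(\xi\cdot v_0/p)\Big|^2\le\max_H\sigma(H).$$
Finally, $\eta_J^2T^{-C_p}\ge e^{-\gamma m}$ for large $m$. ∎

## 5. A large deviation bound for the covering radius

Let $D\ge2$. Call a lattice $M$ of rank $m$ *$D$-regular* if:

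* **(R1)** every sublattice $N\subset M$ of rank $i$ has $\operatorname{rd}N\ge(\sqrt m/D)^{1-i/m}$;
* **(R2)** every sublattice of $M^*$ has $\operatorname{rd}\ge1/D$.

**Proposition 6.** *Fix $D\ge2$ and $\varepsilon\in(0,1)$, and let $m\ge m_0(D,\varepsilon)$. Let $M\subset\mathbb R^m$ be a random lattice of determinant $h\ge1$. Let $\sqrt m/D\le\rho\le D\sqrt m$, and put $V=h\kappa_m\rho^m$. Then*
$$\mathbb P\big(M\text{ is }D\text{-regular and }\mu(M^*)>(1+\varepsilon)\rho\big)\le e^{\varepsilon m^2}V^{-m}.$$

*Proof.* By (R2) and Lemma 4, there is $a=a(D)\ge1$ such that $|M^*\cap B(2\rho)|\le e^{am}$ for every $D$-regular $M$. Put
$$b=e^{-10a},\qquad c=\min\Big\{\frac1{2D},\frac b{4C_0}\Big\},\qquad\theta=\frac\varepsilon{40a}.$$
In Step 2 we choose further positive constants $\tau,R,\beta,Q,\gamma$, which depend only on $D$ and $\varepsilon$. We then fix a prime $p$ with
$$p\ge4C_0,\qquad bp^\theta\ge C_0QR/\gamma,\qquad\log p\ge5a/\beta.\tag{6}$$
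Throughout, $m$ is large in terms of all these constants. Let $t$ be the least integer with $p^t\ge e^{4am}$. Then
$$p^t\le e^{5am},\qquad 2^t\le e^{\beta m}.$$

### Step 1. A chain of lattices

Put $L_t=M^*$. For $j=t,\dots,1$, let $L_{j-1}$ be a uniformly random sublattice of index $p$ in $L_j$. Put $M_j=L_j^*$, so that $M=M_t\subset\dots\subset M_0$.

The group $\mathrm{SL}_m(\mathbb R)$ acts transitively on pairs $L'\subset L$ of index $p$ with $\det L$ given. So these pairs carry only one invariant probability measure. It follows that $L_0,L_1,\dots,L_t$ is a Markov chain in which $L_{j+1}$ is a uniformly random superlattice of index $p$ of $L_j$. The number of such superlattices is $(p^m-1)/(p-1)\ge p^{m-1}$.

Say that a lattice $M'$ of rank $m$ has *property (G)* if $\lambda_1(M')\ge c\sqrt m$ and
$$\det N\ge e^{-5am}(\sqrt m/D)^{i(1-i/m)}\quad\text{for every sublattice }N\subset M'\text{ of rank }i.$$
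Under (G), such a sublattice satisfies
$$\operatorname{rd}N\ge\begin{cases}c(\log m)^{1/4}&\text{if }i\le m/\sqrt{\log m},\\ e^{-5a\sqrt{\log m}}\,(\sqrt m/D)^{\theta}&\text{if }m/\sqrt{\log m}<i\le(1-\theta)m,\\ b&\text{if }i>(1-\theta)m.\end{cases}$$
The first case uses Minkowski's theorem. The first two bounds tend to infinity with $m$. So, for large $m$, property (G) implies
$$\operatorname{rd}N\ge b\ \text{ for all }N,\qquad \operatorname{rd}N\ge bp^\theta\ \text{ if }\operatorname{rank}N\le(1-\theta)m.\tag{7}$$

Call $L_0$ *good* if $\lambda_1(L_0)>2\rho$ and $M_0$ has property (G). We claim that, given any $D$-regular $M$, the lattice $L_0$ is good with probability at least $1/2$.

Consider a line spanned by a primitive vector of $L_j$. This vector lies in $L_{j-1}$ with probability less than $1/p$. Otherwise, the number of nonzero lattice points of the line in $B(2\rho)$ drops by a factor of at least $p$. Summing over lines and iterating,
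$$\mathbb E\,|(L_0\setminus\{0\})\cap B(2\rho)|\le(2/p)^te^{am}\le p^{-t/2}e^{am}\le e^{-am}.$$

Every $M_j$ satisfies the determinant condition in (G), by (R1) and $[M_j:M]\le e^{5am}$. Also $\lambda_1(M_t)\ge c\sqrt m$, by (R1) with $i=1$. Suppose that $M_j$ has (G) and $M_{j-1}$ does not. Then $M_{j-1}=M_j+\mathbb Z\,\xi/p$ for some $\xi\in M_j\cap B(pc\sqrt m)$. By (7) and Lemma 4, the number of such $\xi$ is at most
$$\big(C_0(1+pc/b)\big)^m\le(p/2)^m.$$
So (G) is lost at some step with probability at most $tp2^{-m}$. This proves the claim.

It now suffices to fix a good $L_0$, run the chain upwards, and prove
$$\mathbb P\big(\mu(L_t)>(1+\varepsilon)\rho\ \big|\ L_0\big)\le\tfrac12e^{\varepsilon m^2}V^{-m}.\tag{8}$$
From now on (7) holds for all sublattices of $M_0$. Integrals and norms of periodic functions refer to the Haar probability measure on $\mathbb R^m/L_0$.

### Step 2. A trigonometric polynomial that detects holes

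Put
$$G_j(x)=\frac{\det L_j}{\kappa_m\rho^m}\,\big|L_j\cap(x+B(\rho))\big|,\qquad Y_0=\frac{\det L_0}{\kappa_m\rho^m}=\frac{p^t}V.$$
Each $G_j$ has mean $1$, and $G_{j+1}$ is the average of the translates of $G_j$ by $L_{j+1}/L_j$. Since $\lambda_1(L_0)>2\rho$, we have $0\le G_j\le Y_0$ for all $j$. In particular $Y_0\ge1$, so $V\le e^{5am}$. Also $V\ge D^{-m}$, so $Y_0\le(De^{5a})^m$.

Let $g(x)=\tau^{-m}e^{-\pi|x|^2/\tau^2}$. Its mass outside $B(\varepsilon\rho)$ is at most $2^{m/2}\exp(-\pi\varepsilon^2m/(2D^2\tau^2))$. Choose $\tau$ so small that this is at most $\frac14(De^{5a})^{-m}$. By Poisson summation,
$$G_j*g(x)=\sum_{\xi\in M_j}w(\xi)\,\mathrm e(\langle\xi,x\rangle).$$
Here $w$ is real, even and independent of $j$, with $w(0)=1$ and $|w(\xi)|\le e^{-\pi\tau^2|\xi|^2}$.

Lemma 4 gives $|M_0\cap B(T\sqrt m)|\le(C_0(1+T/b))^m$ for all $T$. Summing over shells, we can choose $R=R(\tau,b)$ so that
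$$\sum_{\xi\in M_0,\ |\xi|>R\sqrt m}|w(\xi)|\le\tfrac14 .$$
Define the real trigonometric polynomials
$$S_j(x)=\sum_{\xi\in M_j,\ 0<|\xi|\le R\sqrt m}w(\xi)\,\mathrm e(\langle\xi,x\rangle).$$
Then $\|G_j*g-1-S_j\|_\infty\le\frac14$, and
$$S_{j+1}(x)=\frac1p\sum_{v\in L_{j+1}/L_j}S_j(x+v).\tag{9}$$
If $\operatorname{dist}(x,L_t)>(1+\varepsilon)\rho$, then $G_t$ vanishes on $x+B(\varepsilon\rho)$, so $G_t*g(x)\le\frac14$. Therefore
$$\mu(L_t)>(1+\varepsilon)\rho\quad\Longrightarrow\quad\|S_t\|_\infty\ge\tfrac12.\tag{10}$$
At the start of the chain we have, for every $q\ge2$,
$$\|S_0\|_q\le\|G_0\|_q+\tfrac54\le3Y_0^{1-1/q}.\tag{11}$$

Put $\beta=\min\{\pi\tau^2c^2,\varepsilon/8\}$. Since $\lambda_1(M_0)\ge c\sqrt m$, every Fourier coefficient of every $S_j$ has modulus at most $e^{-\beta m}$.

Choose $Q=2^\ell$, with $\ell\ge1$, so large that $(C_0(1+QR/b))^{1/Q}\le e^{\beta/4}$. The polynomial $S_j^{Q/2}$ has at most $(C_0(1+QR/b))^m$ frequencies. Applying Cauchy–Schwarz to its Fourier series gives
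$$\|S_j\|_\infty\le e^{\beta m/4}\|S_j\|_Q.\tag{12}$$
Finally, put $\gamma=\beta/(4\ell)$. None of these choices depends on $p$.

### Step 3. There are few almost-periods

**Claim.** *Let $\sigma$ be a probability measure on $M_j\cap B(QR\sqrt m)$ whose atoms all have mass at most $e^{-2\gamma m}$. Put $\hat\sigma(v)=\sum_\xi\sigma(\xi)\,\mathrm e(\langle\xi,v\rangle)$ and $\eta=p^{-Q^2}$. Then at most $p^{3\theta m}$ elements $v\in p^{-1}L_j/L_j$ satisfy $|\hat\sigma(v)|\ge\eta$.*

Suppose there are more. The group $p^{-1}L_j/L_j$ is dual to $M_j/pM_j\cong\mathbb F_p^m$. Apply Lemma 5, with $\min\{\gamma/2,\theta\}$ in place of $\gamma$, to the image of $\sigma$ in $M_j/pM_j$. We get a lattice $M'$ with
$$pM_j\subset M'\subset M_j,\qquad[M_j:M']\ge p^{2\theta m},$$
and a coset of $M'$ of $\sigma$-measure at least $e^{-\gamma m/2}$. By the bound on atoms, this coset has more than $e^{\gamma m}$ points in $B(QR\sqrt m)$.

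On the other hand, every sublattice $N\subset M'$ has $\operatorname{rd}N\ge bp^\theta$. If its rank $i$ is at most $(1-\theta)m$, this is (7). Otherwise put $\overline N=M_j\cap\operatorname{span}N$. In $M_j/pM_j$, the image of $\overline N$ has dimension $i$, while the image of $N$ has dimension at most $(1-2\theta)m$. Hence $[\overline N:N]\ge p^{\theta m}$, and $\operatorname{rd}N\ge p^\theta\operatorname{rd}\overline N\ge bp^\theta$.

By Lemma 4 and (6), every coset of $M'$ therefore has at most $\exp(C_0QRm/(bp^\theta))\le e^{\gamma m}$ points in $B(QR\sqrt m)$. This contradiction proves the claim.

### Step 4. Successful steps contract the norms

For $q\in\{2,4,8,\dots,Q\}$ put $\nu_q(j)=\|S_j\|_q$. By (9), these numbers are nonincreasing in $j$. By convention, put $\nu_1(j)=e^{-\beta m}$.

Call $q\ge2$ *active at time $j$* if $\nu_q(j)>e^{\gamma m}\nu_{q/2}(j)$. For an active $q$, put
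$$u=S_j^{q/2},\qquad\sigma_q(\xi)=|\hat u(\xi)|^2/\|u\|_2^2 .$$
We have $\|u\|_2^2=\nu_q(j)^q$ and $|\hat u(\xi)|\le\nu_{q/2}(j)^{q/2}$. For $q=2$, the latter is the coefficient bound from Step 2. So $\sigma_q$ satisfies the hypotheses of the Claim. By Parseval's identity,
$$\int u(x)u(x+v)\,dx=\hat\sigma_q(v)\,\nu_q(j)^q.\tag{13}$$

Call the step $j\to j+1$ a *success* if $|\hat\sigma_q(v)|<\eta$ for every active $q$ and every nonzero $v\in L_{j+1}/L_j$. Otherwise call it a *failure*. Each nonzero $v\in p^{-1}L_j/L_j$ belongs to exactly one superlattice of index $p$. So the Claim gives
$$\mathbb P(\text{failure}\mid L_0,\dots,L_j)\le\ell\,p^{3\theta m}/p^{m-1}\le p^{-(1-4\theta)m}.\tag{14}$$

Suppose that the step is a success and that $q$ is active. By (9),
$$\nu_q(j+1)^q=p^{-q}\sum_{v_1,\dots,v_q\in L_{j+1}/L_j}\ \int\prod_{i=1}^qS_j(x+v_i)\,dx.$$
The $p$ integrals in which all $v_i$ agree are equal to $\nu_q(j)^q$. Every other integral has modulus at most $\eta^{2/q}\nu_q(j)^q$. For $q=2$ this follows directly from (13). For $q\ge4$ we have $u=|S_j|^{q/2}$. If, say, $v_1\ne v_2$, then Hölder's inequality and (13) bound the integral by
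$$\|S_j(\cdot+v_1)S_j(\cdot+v_2)\|_{q/2}\;\nu_q(j)^{q-2}\le\eta^{2/q}\nu_q(j)^q.$$
Since $\eta^{2/q}\le p^{1-q}$, we get $\nu_q(j+1)^q\le2p^{1-q}\nu_q(j)^q$. Hence
$$\nu_q(j+1)\le(2/p)^{1-1/q}\,\nu_q(j).\tag{15}$$

### Step 5. A hole requires many failures

Let $s_j$ be the number of successes among the first $j$ steps. Put
$$Y_j=Y_0(2/p)^{s_j},\qquad T_q(j)=\max\big\{Y_j^{1-1/q},\ Y_j^{1/2},\ e^{-\beta m}\big\}\quad(q\ge2),$$
and put $T_1(j)=e^{-\beta m}$. Then $T_{q/2}(j)\le T_q(j)$. A failure leaves $T_q$ unchanged. A success multiplies it by a factor of at least $(2/p)^{1-1/q}\ge1/p$.

We prove by induction on $j$ that
$$\nu_q(j)\le(pe^{\gamma m})^i\,T_q(j)\qquad\text{for }q=2^i,\ 0\le i\le\ell.\tag{16}$$
The case $i=0$ is trivial, and the case $j=0$ follows from (11). For the step $j\to j+1$ there are three cases.

* If the step is a failure, (16) persists because $\nu_q$ is nonincreasing.
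* If the step is a success and $q$ is active, (16) persists by (15).
* If the step is a success and $q$ is not active, then
$$\nu_q(j+1)\le e^{\gamma m}\nu_{q/2}(j)\le e^{\gamma m}(pe^{\gamma m})^{i-1}T_q(j)\le(pe^{\gamma m})^iT_q(j+1).$$

If $Y_t\le e^{-2\beta m}$, then $T_Q(t)=e^{-\beta m}$. In that case (12) and (16) give $\|S_t\|_\infty\le p^\ell e^{-\beta m/2}<\frac12$. So by (10), the event in (8) implies $Y_t>e^{-2\beta m}$.

Let $F=t-s_t$ be the number of failures. Then $Y_t\le2^tp^F/V\le e^{\beta m}p^F/V$. Hence the event in (8) implies
$$p^F\ge Ve^{-3\beta m}.$$
By (14), $\mathbb E\,p^{(1-4\theta)mF}\le2^t$. Using Markov's inequality and $V\le e^{5am}$, the probability in (8) is at most
$$2^t\big(Ve^{-3\beta m}\big)^{-(1-4\theta)m}\le e^{\beta m}\,e^{(3\beta+20a\theta)m^2}\,V^{-m}.$$
Since $3\beta+20a\theta\le\frac78\varepsilon$, this proves (8), and with it the proposition. ∎

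## 6. Proofs of the main theorems

**Proof of Theorem 2.** The lower bound for all lattices is (5). For the upper bound, fix $\varepsilon\in(0,1)$ and put
$$\rho=e^{2\varepsilon}\,r_n\,n^{-k/(2n)}.$$
Since $k=O(n/\log n)$, the ratio $\rho/\sqrt n$ stays between two positive constants. Fix $D\ge2C_1$ so large that, for all large $n$,
$$C_0\sqrt n/D\le\varepsilon\rho,\qquad \sqrt m/D\le\rho\le D\sqrt m\quad\text{for }n/2\le m\le n.$$

*Determinants of sublattices.* The dual $\Lambda^*$ is also a random lattice of determinant $1$. We use the following bound of Shapira and Weiss [19], which Lovett and Regev [11] also combined with a reverse Minkowski theorem. With probability tending to $1$,
$$\operatorname{rd}N\ge\big(\sqrt n/(2C_1)\big)^{1-i/n}\quad\text{for every sublattice }N\subset\Lambda^*\text{ of rank }i.\tag{17}$$
Indeed, by (2) and (3), the expected number of primitive sublattices violating (17) is at most $\sum_{i=1}^{n-1}2^{-i(n-i)}=o(1)$.

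*The union bound.* Call a primitive sublattice $M\subset\Lambda^*$ of rank $m$ *bad* if it is $D$-regular, $\mu(M^*)>(1+\varepsilon)\rho$, and
$$m\le n-k,\qquad\big(\sqrt n/(2C_1)\big)^{1-m/n}\le D.\tag{18}$$
Write $j=n-m$. Condition (18) gives $k\le j=O(n/\log n)$. A $D$-regular lattice has determinant in $[1,D^m]$. By (2), (3) and Proposition 6, the expected number of bad sublattices of rank $m$ is at most
$$\Big(\frac{C_1}{\sqrt n}\Big)^{mj}e^{\varepsilon m^2}\Big(\frac\rho{r_m}\Big)^{-m^2}\int_1^{D^m}nh^{j-1}\,dh\ \le\ n\Big(\frac{C_1D}{\sqrt n}\Big)^{mj}e^{\varepsilon m^2}\Big(\frac\rho{r_m}\Big)^{-m^2}.$$
We have $m/n\to1$, $r_m/r_n\to1$ and $j\log n=O(n)$. So the logarithm of the right side is
$$-\tfrac12nj\log n+\varepsilon n^2-2\varepsilon n^2+\tfrac12nk\log n+o(n^2)\ \le\ -\varepsilon n^2+o(n^2).$$
Summing over $m$, we conclude that with probability tending to $1$, (17) holds and there is no bad sublattice. Fix such a $\Lambda$.

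*Arbitrary planes.* Let $x+W$ be any affine plane of dimension $k$. The closure of the image of $W$ in $\mathbb R^n/\Lambda$ is a subtorus. So there is a subspace $W'\supset W$, spanned by vectors of $\Lambda$, with
$$\operatorname{dist}(x+W,\Lambda)=\operatorname{dist}(x+W',\Lambda).$$
If $W'=\mathbb R^n$, this distance is $0$. Otherwise let $\Gamma=\Lambda^*\cap(W')^\perp$, which has rank at most $n-k$. The projection of $\Lambda$ along $W'$ is $\Gamma^*$, so the distance is at most $\mu(\Gamma^*)$.

Choose $M\subset\Gamma$ minimizing $\det M/D^{\operatorname{rank}M}$. Here we allow the zero lattice, with determinant $1$ and covering radius $0$. The minimizer is primitive in $\Gamma$, and hence in $\Lambda^*$. By minimality, all sublattices of $\Gamma/M$ have $\operatorname{rd}\ge D$. Lemma 4 gives
$$\mu\big((\Gamma/M)^*\big)\le C_0\sqrt n/D\le\varepsilon\rho.$$

Suppose $M\ne0$. Minimality also gives $\operatorname{rd}(M/N)\le D$ for every primitive $N\subsetneq M$, including $N=0$. The primitive sublattices of $M^*$ are exactly the lattices $(M/N)^*$, so (R2) holds. Since $\operatorname{rd}M\le D$, the bound (17) implies (18). It also implies (R1), because $D\ge2C_1$ and $m\le n$. As $M$ is not bad, $\mu(M^*)\le(1+\varepsilon)\rho$.

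By (1), $\mu(\Gamma^*)\le(1+2\varepsilon)\rho$ in all cases. Thus, with probability tending to $1$,
$$\mu_{n-k}(\Lambda)\le(1+2\varepsilon)e^{2\varepsilon}\,r_n\,n^{-k/(2n)}.$$
Since $\varepsilon$ was arbitrary, the theorem follows. ∎

**Sharpness in Theorem 3.** Fix $\alpha,\varepsilon>0$, and let $k=\lceil(2\alpha+\varepsilon)n/\log_2n\rceil$. By Theorem 2, with probability tending to $1$ a random lattice of determinant $1$ satisfies
$$\mu_{n-k}(\Lambda)=(1+o(1))\,2^{-\alpha-\varepsilon/2}\,r_n.\tag{19}$$
The ball $K=B(2^{-\alpha}r_n)$ has volume $2^{-\alpha n}$. By (19), every plane of dimension $k$ meets $\Lambda+\operatorname{int}K$. ∎

**Proof of Theorem 1.** The lower bound is Theorem 3 with $\alpha=\alpha_n$, which lies in $[\frac12,1]$ for large $n$.

For the upper bound, let $\Lambda$ be a random lattice of determinant $1$. By Siegel's theorem, the expected number of nonzero points of $\Lambda$ in $B(n^{-1/n}r_n)$ is $1/n$. So with probability tending to $1$, the balls of radius $\frac12n^{-1/n}r_n=(\frac12-o(1))r_n$ centred at the points of $\Lambda$ form a packing. By (19) with $\alpha=1$, every plane of dimension $\lceil(2+\varepsilon)n/\log_2n\rceil$ meets the interior of one of these balls. Hence $f(n)<(2+\varepsilon)n/\log_2n$ for every $\varepsilon>0$ and all large $n$. ∎
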